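\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\der}{\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Jac}{\operatorname{Jac}}

\newtheorem{The}{Theorem}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}

\begin{document}
\title{Lorentzian Hausdorff measure of submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Lorentzian Hausdorff measure of McCann and S\"amann on all smooth submanifolds of a smooth strongly causal spacetime. A $k$-dimensional submanifold has geometric dimension $k$, $k-\frac12$ or $k-1$, and the measure of that dimension is given by an area formula. The first formula extends to rectifiable sets. We also prove that every horizon in an $n$-dimensional spacetime has geometric dimension $n-2$. The proofs rest on a blow-up that is uniform under boosts.
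\end{abstract}

\maketitle

\section{Introduction}

McCann and S\"amann \cite{MS} defined measures $\V^s$ on Lorentzian length spaces by carrying out the Hausdorff construction with causal diamonds in place of balls and time separation in place of diameter. The critical exponent of a set is its geometric dimension $\dim^\tau$. A first problem for a geometric measure theory built on these measures is to compute them on the submanifolds of a spacetime.

The answer has been known only in special cases. In \cite{MS}, the top-dimensional measure is identified with the volume, and $\V^1$ with the length on causal curves. Section~3.2 of that paper treats linear subspaces of Minkowski space: on a spacelike $k$-plane $\V^k$ is a positive multiple of Lebesgue measure, while a null $k$-plane has geometric dimension $k-1$. Later work gives volume comparison and coarea inequalities \cite{Ku1,Ku2} and the dimension of the sub-Lorentzian Heisenberg group \cite{BRZ}. To our knowledge, neither the dimension nor the measure of a general submanifold has been determined, even for null hypersurfaces. We solve this problem here. Curved submanifolds turn out to have a third possible dimension, which does not occur for planes.

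Let $(M,g)$ be a smooth strongly causal spacetime of dimension $n$, and let $\Sigma$ be an embedded $k$-dimensional submanifold, $k\ge1$. We write $\Sigma_{\rm t}$ and $\Sigma_{\rm s}$ for the open subsets where the tangent space is timelike and spacelike, and $\vol_g$ for the volume induced on them. If both are empty, $\Sigma$ is called \emph{lightlike}. The kernel of $g|_{T\Sigma}$ is then locally spanned by a future null field $\xi$, whose integral curves are the \emph{characteristics}. In a \emph{flow box}, that is, in coordinates $(t,w)\in\R\times\R^{k-1}$ with $\xi=\der_t$, we set
\begin{equation}\label{nu}
G=\big(g(\der_{w_i},\der_{w_j})\big),\qquad \kappa=\nabla_\xi\xi,\qquad
d\nu=g(\kappa,\kappa)^{1/4}\sqrt{\det G}\;dt\,dw .
\end{equation}
The measure $\nu$ does not depend on $\xi$ or on the flow box. It vanishes exactly when all characteristics are geodesics, up to parametrization.

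The model for $\nu\ne0$ lives in Minkowski space with the metric $\eta=-2\,du\,dv+|dy|^2+|dz|^2$, where $y\in\R^{k-1}$, $z\in\R^{n-k-1}$ and $k\le n-2$. It is parametrized by
\[
\phi(v,y)=(v,y,z,u),\qquad z=(v^2/2,0,\dots,0),\qquad u=v^3/6 .
\]
Its \emph{metric factor} is the following supremum over Minkowski diamonds:
\begin{equation}\label{theta}
\theta=\theta(k,n)=\sup_{a\ll b}\ \frac{\cL^k\big(\phi^{-1}(J_\eta(a,b))\big)}{\tau_\eta(a,b)^{k-1/2}} .
\end{equation}
We will see that $0<\theta<\infty$. Finally, let $\omega_s$ be the normalizing constant of $\V^s$, let $\alpha_k$ be the volume of the unit ball of $\R^k$, and put $c_k=2^k\omega_k/\alpha_k$. Our main result is the following.

\begin{The}\label{main}
Let $\Sigma\subset M$ be a nonempty smooth $k$-dimensional submanifold, and let $A\subset\Sigma$ be a Borel set.
\begin{enumerate}
\item If $\Sigma$ is not lightlike, then $\dim^\tau\Sigma=k$ and
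\begin{equation}\label{area1}
\V^k(A)=\vol_g(A\cap\Sigma_{\rm t})+c_k\vol_g(A\cap\Sigma_{\rm s}).
\end{equation}
\item If $\Sigma$ is lightlike and some characteristic is not a geodesic, then $k\le n-2$, $\dim^\tau\Sigma=k-\frac12$ and
\begin{equation}\label{area2}
\V^{k-1/2}(A)=\frac{\omega_{k-1/2}}{\theta}\;\nu(A).
\end{equation}
\item If $\Sigma$ is lightlike and all characteristics are geodesics, then $\dim^\tau\Sigma=k-1$. If moreover $k\geq2$ and $A$ lies in a flow box, then
\begin{equation}\label{area3}
\V^{k-1}(A)=c_{k-1}\int_{\R^{k-1}}\ \sum_{t\,:\,(t,w)\in A}\sqrt{\det G(t,w)}\;dw .
\end{equation}
\end{enumerate}
\end{The}

No assumption is made on the set where the type of $\Sigma$ changes. Its negligibility is part of the statement: degenerate points in \eqref{area1}, and zeros of $g(\kappa,\kappa)$ in \eqref{area2}, carry no measure. Formula \eqref{area1} holds for all rectifiable sets, see Theorem~\ref{rect}.

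The second case occurs for every $k\le n-2$. For instance, $\phi$ gives a smooth surface of dimension $3/2$ in four-dimensional Minkowski space. For $k=1$ one has $\theta=12^{1/4}$, and $\nu$ is the classical pseudo-arc length. Langevin and O'Hara \cite[Section~4]{LO} obtained the latter as a $\frac12$-dimensional length of lightlike curves in flat space, defined by sums over partitions. There is no conflict with the fact that null curves have dimension zero in \cite{MS}, since there a null curve is required to be achronal.

Smooth null hypersurfaces fall under the third case. The null hypersurfaces of general relativity are usually only Lipschitz, but their dimension is the same.

\begin{The}\label{horizon}
Let $n\ge3$ and let $H\subset M$ be an achronal set, each point of which lies on a nonconstant null geodesic segment contained in $H$. Then $\V^s(H)=0$ for $s>n-2$. If $H$ is also a topological hypersurface, then $\dim^\tau H=n-2$.
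\end{The}

This applies to all horizons in the sense of \cite{CDGH}, in particular to event horizons and to Cauchy horizons with their edge removed. The endpoints of the generators are included.

The main difficulty is that a diamond of time separation $\tau$ and length $L$ is a plank with sides $L,\tau,\dots,\tau,\tau^2/L$, and $L/\tau$ is unbounded. Replacing $\Sigma$ or $g$ by its first order approximation may therefore cause errors much larger than the thickness of the plank. We avoid this by blowing up with arbitrary boosts, in the spirit of Penrose's plane wave limit \cite{Pen}. For negligibility we use two ideas of Le Donne and Magnani \cite{LM}. Exceptional points are discarded by showing that they have infinite density, and the differential equation expressing a global degeneracy of $\Sigma$ is used to raise the order of vanishing of its parametrization. The constant \eqref{theta} is the analogue of the metric factor of \cite{MV}.

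\section{Notation and two measure estimates}

We fix a complete Riemannian metric on $M$. Its distance $d$, its norm $|\cdot|$ and its Hausdorff measures $\cH^s$ are only auxiliary. Constants $C,c>0$ are uniform on compact sets and may change from line to line. For $p\le q$, the \emph{diamond} $J(p,q)=J^+(p)\cap J^-(q)$ has \emph{height} $\tau(p,q)$, the time separation of its vertices. For $s>0$, following \cite{MS}, let
\[
\omega_s=\frac{\pi^{(s-1)/2}}{s\,\Gamma(\frac{s+1}2)\,2^{s-1}},\qquad
\V^s_\delta(A)=\inf\sum_i\omega_s\,\tau(p_i,q_i)^s ,
\]
where the infimum is over countable coverings of $A$ by diamonds $J(p_i,q_i)$, $p_i\neq q_i$, of diameter at most $\delta$. Then $\V^s=\sup_\delta\V^s_\delta$ is a Borel measure, and $\dim^\tau A=\inf\{s>0:\V^s(A)<\infty\}$. As for Hausdorff measures, if $\V^s$ is nonzero and $\sigma$-finite on $A$, then $\dim^\tau A=s$. A diamond of height $\tau$ in $k$-dimensional Minkowski space has volume $\omega_k\tau^k$.

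We use the following standard facts, see \cite[Chapters 5 and 14]{ON}. Every point has arbitrarily small causally convex neighbourhoods $\cW$, contained in a convex normal neighbourhood. For $p,q\in\cW$ put
\[
\sigma(p,q)=g(\exp_p^{-1}q,\exp_p^{-1}q).
\]
Then $p\le q$ if and only if $\exp_p^{-1}q$ is future causal or zero, and in that case $\tau(p,q)^2=-\sigma(p,q)$. In particular, $J(p,q)$ shrinks to $x$ as $p,q\to x$.

In Minkowski space $(\R^n,\eta)$ we write $\tau_\eta$, $J_\eta$ and $I_\eta$ for the time separation and the closed and open diamonds. The unit time vector is $e_0$, and $B_R$ is the open Euclidean ball about $0$.

\begin{Lem}\label{lower}
Let $\mu$ be a Borel measure on $M$ and let $A$ be a Borel set. Suppose that
\[
\limsup_j\frac{\mu(J(p_j,q_j))}{\omega_s\,\tau(p_j,q_j)^s}\le1
\]
whenever $p_j\ll q_j$ converge to a common point of $A$. Then $\V^s(A)\ge\mu(A)$.
\end{Lem}

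{\sc Proof.}
Given $\ep>0$, each point of $A$ has a neighbourhood $\cW$ in which $\mu(J(p,q))\le(1+\ep)\omega_s\tau(p,q)^s$ for $p\ll q$. The inequality extends to $p\le q$ by approximating $q$ from its chronological future. Split $A$ into countably many Borel sets $A_i$, each relatively compact in one such $\cW$. Summing over a fine covering gives $\mu(A_i)\le(1+\ep)\V^s(A_i)$. Now sum over $i$.
\qed

\medskip
For upper bounds we work in a coordinate patch $\Omega$ of $\Sigma$, with a measure $m$ of positive continuous density. We give $\Omega$ either the Euclidean metric, and then $Q=k$, or the parabolic metric $\max\{|t-t'|,|w-w'|^{1/2}\}$, and then $Q=2k-1$. Its balls $B(x,r)$ have measure comparable to $r^Q$.

\begin{Lem}\label{upper}
Let $A\subset\Omega$ be a Borel set and let $\beta\ge0$. Suppose that for every $x\in A$ and $\ep>0$ there is $K$ such that the following holds for small $r$.
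\begin{enumerate}
\item[(a)] $B(x,r)$ lies in a diamond whose height satisfies $\tau^s\le Kr^Q$.
\item[(b)] Some compact set $F_r\subset B(x,Kr)$ with $m(F_r)\ge r^Q/K$ lies in a diamond whose height satisfies $\omega_s\tau^s\le(\beta+\ep)\,m(F_r)$.
\end{enumerate}
Suppose also that these diamonds shrink to $x$ as $r\to0$. Then $\V^s(A)\le\beta\, m(A)$.
\end{Lem}

{\sc Proof.}
Fix $\delta,\ep>0$. An $m$-null subset of $A$ is a countable union of sets on which (a) holds uniformly, with diamonds of diameter at most $\delta$. Each of these is covered by balls centred in it with $\sum r_i^Q$ arbitrarily small. Hence $m$-null subsets of $A$ are $\V^s_\delta$-null.

We may assume that $A$ is relatively compact in $\Omega$. Let $O\supset A$ be open. Vitali's theorem \cite[2.8.17]{Fed}, applied to the sets $F_r\cup\{x\}$, gives disjoint sets $F_r\subset O$ that cover $m$-almost all of $A$ and whose diamonds have diameter at most $\delta$. Thus $\V_\delta^s(A)\le(\beta+\ep)\,m(O)$, and the claim follows.
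\qed

\medskip
We will often use the following test set in a null plane, written in the coordinates $(v,y,z,u)$ of the Introduction:
\[
K_\rho=\{|v|\le1,\ |y|\le\rho,\ z=0,\ u=0\}.
\]
It lies in the open diamond with vertices $\pm(l,0,0,h)$ whenever $h>0$ and $2(l-1)h>\rho^2$. This diamond has height $\sqrt{8lh}$. Taking $l$ large, we find that
\begin{equation}\label{plank}
\text{for every $\ep>0$, $K_\rho$ lies in an open diamond of height at most $(2+\ep)\rho$.}
\end{equation}
On the other hand, the $k$-dimensional volume of $K_\rho$ is $2\alpha_{k-1}\rho^{k-1}$.

\section{Blow-up of causal diamonds}

For small $X\in T_xM$, the bilinear form $(\exp_x^*g)_X-g_x$ has norm $O(|X|^2)$. By the Gauss lemma it has $X$ in its kernel. Since $|X\wedge V|=|X|\operatorname{dist}(V,\R X)$, it follows that
\begin{equation}\label{gauss}
\big|(\exp_x^*g)_X(V,V')-g_x(V,V')\big|\le C\,|X\wedge V|\,|X\wedge V'| .
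\end{equation}

A \emph{frame of scale} $\lambda>0$ at $x$ is a linear map $\Lambda:\R^n\to T_xM$ that preserves time orientation and satisfies $\Lambda^*g_x=\lambda^2\eta$. With respect to an orthonormal basis, $\Lambda/\lambda$ is a boost composed on both sides with spatial isometries. Its singular values are $e^\chi,1,\dots,1,e^{-\chi}$, and it maps $e_0$ to a vector of Euclidean norm at least $\cosh\chi$. Therefore
\begin{equation}\label{frame}
\|\Lambda\|\le C|\Lambda e_0|,\qquad |\Lambda a\wedge\Lambda b|\le C\lambda\|\Lambda\|\,|a|\,|b| .
\end{equation}
The next lemma places no bound on the boost $\|\Lambda\|/\lambda$.

\begin{Lem}\label{blow}
Let $x_j\to x_0$, and let $\Lambda_j$ be frames of scale $\lambda_j$ at $x_j$ with $\|\Lambda_j\|\to0$. Put $\Phi_j=\exp_{x_j}\circ\Lambda_j$. Let $a_j\to a$ and $b_j\to b$ in $\R^n$, where $a\ll b$.
\begin{enumerate}
\item[(i)] The metrics $g_j=\lambda_j^{-2}\Phi_j^*g$ converge to $\eta$ locally uniformly.
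\item[(ii)] If $p_j\le\Phi_j(a_j)$, $\Phi_j(b_j)\le q_j$ and $\tau(p_j,q_j)\le K\lambda_j$, then $J(p_j,q_j)\subset\Phi_j(B_R)$ for some $R$ and all large $j$.
\item[(iii)] We have $\tau(\Phi_j(a_j),\Phi_j(b_j))/\lambda_j\to\tau_\eta(a,b)$. If $F\subset I_\eta(a,b)$ is compact and $O\supset J_\eta(a,b)$ is open and bounded, then for large $j$
\[
\Phi_j(F)\subset J(\Phi_j(a_j),\Phi_j(b_j))\subset\Phi_j(O).
\]
\end{enumerate}
\end{Lem}

{\sc Proof.}
By \eqref{gauss} and \eqref{frame}, $|g_j-\eta|\le CR^2\|\Lambda_j\|^2$ on $B_R$. This proves (i). It has two consequences on a fixed ball, for large $j$. Straight segments that are uniformly $\eta$-timelike are $g_j$-timelike. Also, every $g_j$-causal curve is causal for the flat metric $\eta_\ep=\eta-\ep|\cdot|^2$, and its $g_j$-length is at most its $\eta_\ep$-length.

To prove (ii), we first bound the vertices. Let $R>|b|$, and suppose that $q_j\notin\Phi_j(B_R)$ for infinitely many $j$. A causal curve from $\Phi_j(b_j)$ to $q_j$ first leaves $\Phi_j(B_R)$ at a point $\Phi_j(b_j')$. Along a subsequence $b_j'\to b'$, where $|b'|=R$ and $b'-b$ is future causal. The segment from $a_j$ to $b_j'$ then gives
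\[
K^2\ge\tau_\eta(a,b')^2\ge-2\eta(b-a,b'-b)\ge c\,(R-|b|),
\]
where $c>0$ depends only on $b-a$. This fails for large $R$. The same argument applies to $p_j$. Thus both vertices eventually lie in $\Phi_j(B_{R_0})$, with $R_0=R_0(a,b,K)$.

Choose $l$ with $\overline{B_{R_0}}\subset I_\eta(-le_0,le_0)$. Any points $x_j'\in J(p_j,q_j)$ satisfy $\Phi_j(-le_0)\le x'_j\le\Phi_j(le_0)$ for large $j$. Since $\Phi_j(\R e_0)$ is a geodesic,
\[
\tau(\Phi_j(-2le_0),x_j')\le\tau(\Phi_j(-2le_0),\Phi_j(le_0))=3l\lambda_j .
\]
The bound on vertices, applied to the pair $\Phi_j(-2le_0),x_j'$ with $a=-2le_0$ and $b=-le_0$, shows that $x_j'\in\Phi_j(B_R)$ eventually, with $R$ depending only on $l$. This proves (ii).

In (iii), straight segments give the first inclusion and the lower bound for the height. For large $l$, the diamond lies in $J(\Phi_j(-le_0),\Phi_j(le_0))$, which has height $2l\lambda_j$. By (ii), all causal curves between its vertices stay in a fixed $\Phi_j(B_R)$. Comparison with $\eta_\ep$ gives the second inclusion and the upper bound for the height.
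\qed

\medskip
Arguing by contradiction, we see that the conclusions of (iii) hold uniformly for all frames of small enough norm based in a compact set. The next lemma says that every small diamond looks flat from each of its points.

\begin{Lem}\label{flat}
Let $p_j\ll q_j$ converge to $x_0$. Put $J_j=J(p_j,q_j)$ and $\tau_j=\tau(p_j,q_j)$, and let $x_j\in J_j$. Then $\exp_{x_j}^{-1}(J_j)$ lies in a Minkowski diamond $D_j\subset T_{x_j}M$ of height $(1+o(1))\tau_j$. Moreover, $D_j$ lies within distance $C\tau_j$ of a line through the origin, and
\begin{equation}\label{pair}
\sup_{x,x'\in J_j}\sigma(x,x')\le(1+o(1))\,\tau_j^2 .
\end{equation}
\end{Lem}

{\sc Proof.}
Let $X_j^-=\exp_{x_j}^{-1}p_j$ and $X_j^+=\exp_{x_j}^{-1}q_j$. Both $X_j^+$ and $-X_j^-$ are future causal or zero. Their sum is timelike, since otherwise $p_j$ and $q_j$ would lie on a short null geodesic. Choose a frame with $\Lambda_je_0=X_j^+-X_j^-$. By \eqref{frame}, $\|\Lambda_j\|\to0$.

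The points $a_j=\Lambda_j^{-1}X_j^-$ and $b_j=a_j+e_0$ satisfy $a_j\le0\le b_j$, so they are bounded. Applying Lemma~\ref{blow}(iii) along subsequences, we get $\tau_j/\lambda_j\to1$ and, for some $\ep_j\to0$,
\[
\exp_{x_j}^{-1}(J_j)\subset D_j:=\Lambda_j\big(J_\eta(a_j-\ep_je_0,\,b_j+\ep_je_0)\big).
\]
Let $X=\Lambda_ja'\in D_j$. By \eqref{frame}, $|X\wedge\Lambda_je_0|\le C\lambda_j|\Lambda_je_0|$, so $X$ is within $C\tau_j$ of the line $\R\Lambda_je_0$. Since $0\in D_j$, the spatial part of $a'$ has norm at most $1+2\ep_j$. Hence $g(X,X)\le(1+2\ep_j)^2\lambda_j^2$. As the points $x_j$ were arbitrary, \eqref{pair} follows.
\qed

\section{Rectifiable sets in a spacetime}

A set $E$ is \emph{countably $k$-rectifiable} if countably many $C^1$ submanifolds of dimension $k$ cover it up to an $\cH^k$-null set. Its tangent planes are then defined $\cH^k$-almost everywhere, and so are the subsets $E_{\rm t}$, $E_{\rm s}$ and their volumes. The aim of this section is the following result.

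\begin{The}\label{rect}
If $E\subset M$ is a countably $k$-rectifiable Borel set, then
\[
\V^k(E)=\vol_g(E_{\rm t})+c_k\vol_g(E_{\rm s}).
\]
\end{The}

In the next two propositions, $\Sigma$ is a $C^1$ submanifold of dimension $k$.

\begin{Pro}\label{rectup}
We have $\V^k\le\vol_g$ on $\Sigma_{\rm t}$ and $\V^k\le c_k\vol_g$ on $\Sigma_{\rm s}$. The rest of $\Sigma$ is $\V^k$-null.
\end{Pro}

{\sc Proof.}
We apply Lemma~\ref{upper} with the Euclidean metric. At $x\in\Sigma$, blow up with the frames $r\Lambda$, where $\Lambda$ has scale one. The rescaled submanifolds converge in $C^1$, as graphs, to the plane $P=\Lambda^{-1}(T_x\Sigma)$. Condition (a) follows from Lemma~\ref{blow}(iii).

For (b), take a compact set $K\subset P\cap I_\eta(a,b)$ of positive measure, and let $F_r$ be the part of $\Sigma$ lying over $K$. By the same lemma, $F_r$ lies in a diamond of height $(1+o(1))r\tau_\eta(a,b)$. It remains to choose $K$, $a$ and $b$.

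If $P$ is timelike, take $a,b\in P$. The section $P\cap I_\eta(a,b)$ has volume $\omega_k\tau_\eta(a,b)^k$. Letting $K$ exhaust it gives $\beta=1$ for $m=\vol_g$. If $P$ is spacelike, take $b=-a$ orthogonal to $P$. The section is a ball of diameter $\tau_\eta(a,b)$, which gives $\beta=c_k$.

If $P$ is degenerate, choose $\Lambda$ so that $P=\{z=0,u=0\}$, take $K=K_\rho$, and let $m$ be Lebesgue measure in the patch. By \eqref{plank}, we can arrange $\tau^k/m(F_r)\le C\rho$ for small $r$. Since $\rho$ is arbitrary, $\beta=0$.
\qed

\begin{Pro}\label{rectlow}
We have $\V^k\ge\vol_g$ on $\Sigma_{\rm t}$ and $\V^k\ge c_k\vol_g$ on $\Sigma_{\rm s}$.
\end{Pro}

{\sc Proof.}
We check the hypothesis of Lemma~\ref{lower}, with the notation of Lemma~\ref{flat}. We may assume that there are points $x_j\in\Sigma\cap J_j$.

Let $x_0\in\Sigma_{\rm s}$. For points of $\Sigma$ tending to $x_0$, the ratio of $\sigma$ to the squared intrinsic distance tends to one. By \eqref{pair}, $\Sigma\cap J_j$ has intrinsic diameter at most $(1+o(1))\tau_j$. The Euclidean isodiametric inequality gives
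\[
\vol_g(\Sigma\cap J_j)\le(1+o(1))\,\alpha_k(\tau_j/2)^k=(1+o(1))\,\omega_k\tau_j^k/c_k .
\]

Let $x_0\in\Sigma_{\rm t}$. Identify the nearby tangent spaces of $M$ with $(\R^n,\eta)$ by a smooth orthonormal frame, and put $P=T_{x_0}\Sigma$. The set $S_j=\exp_{x_j}^{-1}(\Sigma\cap J_j)\subset D_j$ lies in a $C^1$ graph over a small ball of $P$, and the slope of this graph tends to zero. Suppose that linear maps $T_j:\R^n\to\R^k$ converge to a map that is injective on $P$. Then $T_j$ is eventually injective on the graph, and
\begin{equation}\label{proj}
\vol_g(\Sigma\cap J_j)\le(1+o(1))\,\frac{\cL^k(T_j(D_j))}{\Jac(T_j|_P)} ,
\end{equation}
where the Jacobian refers to the Lorentzian volume of $P$.

Let $f_j$ be the unit future timelike vector along the axis of $D_j$, and put $\ell_j=f_j/|f_j|$. Passing to a subsequence, $\ell_j\to\ell$, a causal vector. The $\eta$-orthogonal projection onto any $k$-plane containing $f_j$ maps $D_j$ onto a $k$-dimensional diamond of the same height. Its volume is $(1+o(1))\omega_k\tau_j^k$. We choose the plane in two different ways.

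If $\ell\in P$, take planes $P_j\ni\ell_j$ converging to $P$. Let $T_j$ be the orthogonal projection onto $P_j$, written in convergent orthonormal coordinates. Then $\Jac(T_j|_P)\to1$.

If $\ell\notin P$, the $(k-1)$-planes $P_j'=P\cap f_j^\perp$ converge to $P\cap\ell^\perp$. The limit is spacelike, because the only causal vectors that $\ell^\perp$ can contain are multiples of $\ell$. Let $\pi_j$ be the orthogonal projection onto $P_j'$, in convergent orthonormal coordinates, and put $T_j=(\eta(\cdot,\ell_j),\pi_j)$. The limit map is injective on $P$. Up to the factor $1/|f_j|$ in its first component, $T_j$ is the orthogonal projection onto $\R f_j\oplus P_j'$. Hence
\[
\cL^k(T_j(D_j))=(1+o(1))\,\omega_k\tau_j^k/|f_j| .
\]
Let $f_j'\in P$ be a unit timelike vector orthogonal to $P_j'$. The reverse Cauchy--Schwarz inequality gives $\Jac(T_j|_P)=|\eta(f_j',\ell_j)|\ge1/|f_j|$.

In both cases, \eqref{proj} yields $\vol_g(\Sigma\cap J_j)\le(1+o(1))\omega_k\tau_j^k$.
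\qed

\medskip\noindent
{\sc Proof of Theorem~\ref{rect}.}
By Lemma~\ref{blow}(iii), a small Riemannian ball of radius $r$ lies in a small diamond of height at most $Cr$. Hence $\cH^k$-null sets are $\V^k$-null. Up to such a set, $E$ is a countable disjoint union of Borel subsets of $C^1$ submanifolds. Propositions~\ref{rectup} and~\ref{rectlow} apply to each of them.
\qed

\section{Lightlike submanifolds in a spacetime}

Here we prove \eqref{area2} and \eqref{area3}. Throughout the section, $\Sigma$ is smooth and lightlike. For every vector field $Y$ tangent to $\Sigma$,
\[
g(\kappa,Y)=-g(\xi,\nabla_Y\xi)-g(\xi,[\xi,Y])=0 .
\]
So $\kappa$ is normal to $\Sigma$. In particular $g(\kappa,\kappa)\ge0$, with equality exactly when $\kappa$ is parallel to $\xi$. Equality always holds if $k=n-1$. Replacing $\xi$ by $f\xi$ multiplies $g(\kappa,\kappa)$ by $f^4$, which explains the invariance of $\nu$.

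Locally, complete $\xi$ to a smooth frame along $\Sigma$ in which $g=-2\,du\,dv+|dy|^2+|dz|^2$, $\der_v=\xi$ and $T\Sigma=\{z=0,u=0\}$. We call the resulting normal coordinates at $x\in\Sigma$ \emph{adapted}. In them, $\Sigma$ is a graph
\[
X(v,y)=(v,\,y,\,Z(v,y),\,U(v,y)),
\]
where $Z$ and $U$ vanish at the origin together with their differentials. Let $\bar\kappa$ be the $z$-component of $\kappa(x)$, so that $|\bar\kappa|^2=g(\kappa,\kappa)$. At the origin, $d\nu=|\bar\kappa|^{1/2}dv\,dy$.

\begin{Lem}\label{normal}
In adapted coordinates, locally uniformly in $x$,
\begin{align}
Z&=\tfrac12v^2\bar\kappa+O(|v|^3+|v||y|+|y|^2),\label{Z}\\
U&=\tfrac16|\bar\kappa|^2v^3+O(v^4+v^2|y|+|y|^2).\label{U}
\end{align}
In particular,
\begin{equation}\label{sig}
\sigma(x,\exp_xX)\ge\tfrac12|y|^2-Cv^4 .
\end{equation}
If all characteristics are geodesics, then $Z=O(|X||y|)$ and $U=O(|y|^2)$.
\end{Lem}

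{\sc Proof.}
Let $\gamma$ be the induced metric in the coordinates $(v,y)$. By \eqref{gauss},
\begin{align*}
\gamma_{vv}&=-2U_v+|Z_v|^2+O(|X\wedge X_v|^2),\\
\gamma_{vy}&=-U_y+Z_v\cdot Z_y+O(|X\wedge X_v|\,|X|),
\end{align*}
and $\gamma_{yy}$ is close to the identity. Since $\gamma$ is degenerate at every point, we have the differential equation
\begin{equation}\label{pde}
\gamma_{vv}=\gamma_{vy}\,\gamma_{yy}^{-1}\,\gamma_{yv}.
\end{equation}
We use it twice. First, $\gamma_{vy}=O(|X|)$ gives $U_v=O(|X|^2)$, so the Taylor expansion of $U$ has no terms in $v^2$ or $vy$. It follows that $\gamma_{vy}=O(v^2)$ on $\{y=0\}$, where also $X\wedge X_v=O(v^2)$. A second use of \eqref{pde} gives $2U_v=|Z_v|^2+O(v^4)$ on $\{y=0\}$. This proves \eqref{Z} and \eqref{U} with $Z_{vv}(0)$ in place of $\bar\kappa$.

The characteristic through $x$ solves $dy/dv=-\gamma_{yy}^{-1}\gamma_{yv}=O(v^2+|y|)$, so along it $y=O(v^3)$. The Christoffel symbols vanish at the origin, hence the $z$-component of its acceleration there is $Z_{vv}(0)$. Thus $Z_{vv}(0)=\bar\kappa$. Inequality \eqref{sig} follows from $\sigma=|y|^2+|Z|^2-2vU$.

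If the characteristic through $x$ is a geodesic, it is the $v$-axis, so $Z(v,0)=0$ and $U(v,0)=0$. Along this axis $g(\der_v,\cdot)=-du$ by the Gauss lemma, and $\der_v$ is orthogonal to $\Sigma$. Hence $U_y(v,0)=0$, and the last assertion follows.
\qed

\medskip
In adapted coordinates at $x$, consider the frames of scale $r^2$ given by
\[
\Lambda_r(v,y,z,u)=(rv,\,r^2y,\,r^2z,\,r^3u),\qquad \Phi_r=\exp_x\circ\Lambda_r .
\]
By Lemma~\ref{normal}, $\Phi_r^{-1}(\Sigma)$ is parametrized by maps
\begin{equation}\label{limit}
\psi_r(v,y)=\Lambda_r^{-1}X(rv,r^2y)\longrightarrow\big(v,\,y,\,\tfrac12v^2\bar\kappa,\,\tfrac16|\bar\kappa|^2v^3\big).
\end{equation}
The convergence is locally uniform in $(v,y)$ and in $x$.

Let $\Sigma'$ be the open set where $g(\kappa,\kappa)>0$. On $\Sigma'$ we normalize $\xi$ and the frame so that $\bar\kappa=(1,0,\dots,0)$. The limit in \eqref{limit} is then the model $\phi$. A direct computation gives
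\begin{equation}\label{chord}
\eta\big(\phi(v',y)-\phi(v,y),\,\phi(v',y)-\phi(v,y)\big)=-\tfrac1{12}(v'-v)^4 ,
\end{equation}
so distinct points of a characteristic of the model are timelike related.

\begin{Pro}\label{halflow}
Let $k\le n-2$. Then $0<\theta<\infty$, and $\V^{k-1/2}\ge\omega_{k-1/2}\,\nu/\theta$ on $\Sigma'$.
\end{Pro}

{\sc Proof.}
Let $p_j\ll q_j$ converge to $x_0\in\Sigma'$. We use the notation of Lemma~\ref{flat} and put $r_j=\tau_j^{1/2}$.

\emph{Step 1.} We claim that for large $j$, the set $\Sigma\cap J_j$ is covered by at most two boxes
\begin{equation}\label{box}
\{|v|\le Cr_j,\ |y|\le Cr_j^2\},
\end{equation}
each written in adapted coordinates at a point of $\Sigma\cap J_j$. Here $C$ does not depend on the sequence.

In such coordinates, \eqref{pair} and \eqref{sig} show that all points of $\Sigma\cap J_j$ satisfy
\begin{equation}\label{ybound}
|y|\le C(\tau_j+v^2).
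\end{equation}
Suppose that $\Sigma\cap J_j$ contains three points at mutual distances at least $Kr_j$, with $K\ge1$ and $j$ large. Seen from any one of them, the other two satisfy $|v|\ge cKr_j$, and hence $|y|\le Cv^2$. Therefore $Z_1\ge v^2/3$ at these two points by \eqref{Z}, and the increment of the flow box coordinate $t$ is $v+O(v^2)$.

Centre the coordinates at the point with the middle value of $t$. The other two, $X_-$ and $X_+$, then have $v_-<0<v_+$. The $(v,z_1)$-component of $X_+\wedge X_-$ is at least $\frac13v_+|v_-|(v_++|v_-|)$. By Lemma~\ref{flat}, both points lie within $C\tau_j$ of one line through the origin, so
\[
|X_+\wedge X_-|\le C\tau_j(v_++|v_-|).
\]
Thus $c^2K^2\tau_j\le v_+|v_-|\le C\tau_j$, which is false for a large fixed $K$. A maximal $Kr_j$-separated subset of $\Sigma\cap J_j$ therefore has at most two points, and \eqref{ybound} gives the claim.

In particular, $\nu(J_j)\le C\tau_j^{k-1/2}$ for large $j$. Apply this to the model, on which $d\nu=dv\,dy$, and to the images of an arbitrary diamond under $\Lambda_r$ with $r\to0$. The quotient in \eqref{theta} is invariant under $\Lambda_r$, so $\theta<\infty$. Clearly $\theta>0$.

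\emph{Step 2.} By Lemma~\ref{lower}, it remains to show that if $\nu(J_j)/r_j^{2k-1}\to\vartheta>0$, then $\vartheta\le\theta$. One of the two boxes carries at least half of $\nu(J_j)$. Blow up at its centre with $r=r_j$, and call the resulting maps $\Phi_j$ and $\psi_j$. The scale is $\lambda_j=\tau_j$, and $\psi_j\to\phi$ locally uniformly.

The set of $(v,y)$ in a fixed bounded box with $\Phi_j(\psi_j(v,y))\in J_j$ has measure at least $\vartheta/3$ for large $j$. By Fubini's theorem, it contains points $(v_j,y_j)$ and $(v_j',y_j)$ with $v_j'-v_j\ge c>0$. Along a subsequence, their images under $\psi_j$ converge to points $a'$ and $b'$, and $a'\ll b'$ by \eqref{chord}. Lemma~\ref{blow}(ii) now shows that $J_j\subset\Phi_j(B_R)$ for some $R$.

Passing to a further subsequence, $p_j=\Phi_j(a_j)$ and $q_j=\Phi_j(b_j)$ with $a_j\to a$ and $b_j\to b$. By Lemma~\ref{blow}(i), $a\le a'\ll b'\le b$. By Lemma~\ref{blow}(iii), $\tau_\eta(a,b)=1$, and $J_j\subset\Phi_j(O)$ eventually for each bounded open $O\supset J_\eta(a,b)$. The density of $\nu$ with respect to $dv\,dy$ tends to one uniformly on $\Sigma\cap J_j$. Shrinking $O$, we conclude that
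\[
\vartheta\le\cL^k\big(\phi^{-1}(J_\eta(a,b))\big)\le\theta .\eqno\qed
\]

\begin{Pro}\label{halfup}
We have $\V^{k-1/2}\le\omega_{k-1/2}\,\nu/\theta$ on $\Sigma'$, and $\V^{k-1/2}(\Sigma\sm\Sigma')=0$.
\end{Pro}

{\sc Proof.}
We apply Lemma~\ref{upper} in a flow box, with the parabolic metric and $s=k-\frac12$. In adapted coordinates at $x$, the characteristic $\{w=w(x)\}$ satisfies $y=O(v^2)$. Hence the parabolic distance from $x$ is comparable to $|v|+|y|^{1/2}$. By \eqref{limit} and Lemma~\ref{blow}(iii), $B(x,r)$ lies in a small diamond of height at most $Cr^2$. This is (a).

For (b), take $F_r=\Phi_r(\psi_r(K))$, where $K\subset\R^k$ is a compact set of positive measure that the limit map in \eqref{limit} sends into some $I_\eta(a,b)$. Then $F_r$ lies in a diamond of height $(1+o(1))r^2\tau_\eta(a,b)$.

If $x\in\Sigma'$, let $m=\nu$, so that $m(F_r)=(1+o(1))r^{2k-1}\cL^k(K)$. Let $K$ be the preimage under $\phi$ of a diamond that is almost extremal in \eqref{theta}, and let $I_\eta(a,b)$ be a slightly larger open diamond. This gives $\beta=\omega_{k-1/2}/\theta$.

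If $x\notin\Sigma'$, the limit in \eqref{limit} is the null plane $\{z=0,u=0\}$. Take $K=K_\rho$ and let $m$ be Lebesgue measure in the flow box. By \eqref{plank}, we can arrange $\tau^{k-1/2}/m(F_r)\le C\rho^{1/2}$ for small $r$. Since $\rho$ is arbitrary, $\beta=0$.
\qed

\begin{Pro}\label{ruled}
Let $k\ge2$ and $\Sigma'=\emptyset$. Then \eqref{area3} holds, and $\V^s(\Sigma)=0$ for $s>k-1$.
\end{Pro}

{\sc Proof.}
Fix a small $\ep>0$. Both sides of \eqref{area3} are countably additive, so we may work in an arbitrarily small box. After a linear change of $w$, we may assume that $G$ is within $\ep$ of the identity there.

Divide the box into slabs by dyadic intervals of $t$ of length $L$, and let $A_i$ be the pieces of $A$. The functions $\sum_i\mathbf 1_{w(A_i)}$ are Lebesgue measurable. As $L\to0$, they increase to $N(w)=\#\{t:(t,w)\in A\}$, see \cite[2.10.10]{Fed}. Hence
\begin{equation}\label{mult}
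\sum_i\cL^{k-1}(w(A_i))\ \nearrow\ \int N(w)\,dw .
\end{equation}
It suffices to show that $\V^{k-1}(A)$ equals $c_{k-1}\int N\,dw$ up to a factor $1+C\ep$.

In adapted coordinates at $x$, the function $w-w(x)$ vanishes on $\{y=0\}$, and its differential at the origin is an isometry from the $y$-plane to $(\R^{k-1},G(x))$. Together with the last assertion of Lemma~\ref{normal}, this gives
\begin{equation}\label{screen}
\sigma(x,x')=(1+O(\ep))\,|y|^2=(1+O(\ep))\,|w(x')-w(x)|^2
\end{equation}
for $x'=\exp_xX(v,y)$ in a small enough box.

By \eqref{pair} and \eqref{screen}, a diamond $J$ of height $\tau$ near the box satisfies $\diam w(\Sigma\cap J)\le(1+C\ep)\tau$. As in Lemma~\ref{lower}, this includes the case $\tau=0$. The isodiametric inequality yields
\[
c_{k-1}\,\cL^{k-1}(w(A_i))\le(1+C\ep)\,\V^{k-1}(A_i).
\]
Summing over $i$ and using \eqref{mult}, we get the lower bound.

For the upper bound, fix $\delta>0$ and let $0<\rho\le L$. In adapted coordinates at $x$, the cylinder $\{|t-t(x)|\le L,\ |w-w(x)|\le\rho\}$ satisfies
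\[
|v|\le C_0L,\qquad |y|\le(1+C\ep)\rho,\qquad |z|\le CL\rho,\qquad |u|\le C\rho^2 .
\]
Use the frame $(v,y,z,u)\mapsto(C_0Lv,\ \rho y,\ \rho z,\ \rho^2u/(C_0L))$, which has scale $\rho$ and norm $O(L)$. The rescaled cylinder lies within $O(L)$ of $K_{1+C\ep}$. By \eqref{plank} and Lemma~\ref{blow}(iii), if $L$ is small, every such cylinder lies in a diamond of diameter at most $\delta$ and height at most $2(1+C\ep)\rho$.

Now cover $w(A_i)$ by balls of radii at most $L$ whose total volume is arbitrarily close to $\cL^{k-1}(w(A_i))$. The corresponding cylinders cover $A_i$, so
\[
\V^{k-1}_\delta(A)\le(1+C\ep)\,c_{k-1}\sum_i\cL^{k-1}(w(A_i))\le(1+C\ep)\,c_{k-1}\int N\,dw .
\]
This proves \eqref{area3}. Finally, keep $L$ fixed and let $\rho\to0$. The whole box is covered by $O(L^{-1}\rho^{1-k})$ cylinders, so it is $\V^s_\delta$-null for $s>k-1$.
\qed

\medskip\noindent
{\sc Proof of Theorem~\ref{main}.}
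Formula \eqref{area1} is a case of Theorem~\ref{rect}, and \eqref{area2} follows from Propositions~\ref{halflow} and~\ref{halfup}. In both cases the measure is nonzero and $\sigma$-finite, which gives the dimension. In the third case, for $k\ge2$, Proposition~\ref{ruled} gives \eqref{area3} and $\dim^\tau\Sigma\le k-1$. By \eqref{area3}, $\V^{k-1}(\Sigma)=\infty$, so equality holds. For $k=1$, $\Sigma$ is a countable union of arbitrarily small diamonds of height zero, so its dimension is zero.
\qed

\section{Horizons in a spacetime}

This section is devoted to Theorem~\ref{horizon}. Fix $\delta>0$ and a relatively compact chart with a coordinate $t$ whose gradient is timelike. We parametrize null geodesics by $t$.

Let $L>0$ be small, depending on $\delta$ and on the chart. We consider families $\Gamma$ of null geodesics $\gamma:[t_0-3L,t_0+3L]\to M$ in the chart with two properties: $\gamma([t_0-L,t_0+L])\subset H$, and the data $(\gamma(t_0),\dot\gamma(t_0))$ range in a set of very small diameter, depending on $L$. Taking $L$ and $t_0$ rational, we see that the geodesics of countably many such families cover $H$, including the endpoints of the given segments.

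For $\gamma\in\Gamma$, take normal coordinates $(v,y,u)$ at $\gamma(t_0)$, from a compact family of frames, with $\der_v=\dot\gamma(t_0)$, $y\in\R^{n-2}$ and $\eta=-2\,du\,dv+|dy|^2$. Then $\gamma$ lies on the $v$-axis, and $X_\pm=(\pm L/2,0,0)$ belong to $H$. Each $\gamma'\in\Gamma$ is a graph $(y(v),u(v))$ over a subinterval of $[-4L,4L]$, and its part over $[-L/4,L/4]$ lies in $H$.

The first estimate below is a two-sided form of the well-known semiconvexity of horizons, compare \cite{CDGH}. The constants do not depend on $L$.

\begin{Lem}\label{tube}
Every point $(v,y,u)\in H$ near $\gamma$ with $|v|\le L/4$ satisfies
\begin{equation}\label{parab}
|u|\le8|y|^2/L .
\end{equation}
If $\gamma'\in\Gamma$ and $d(\gamma(t_0),\gamma'(t_0))\le\rho\le L$, then $|y|\le C\rho$ and $|u|\le C\rho^2/L$ along the whole of $\gamma'$.
\end{Lem}

{\sc Proof.}
Suppose that $u>8|y|^2/L$. The coordinate segment from $X_-$ to $(v,y,u)$ has velocity $V=(v+L/2,y,u)$, and $X\wedge V=X_-\wedge V$ along it. For small $L$, \eqref{gauss} gives
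\[
g(V,V)\le-\tfrac12Lu+|y|^2+CL^2(|y|^2+u^2)\le-\tfrac14Lu+2|y|^2<0 .
\]
This contradicts achronality. The case $u<-8|y|^2/L$ is excluded in the same way, using $X_+$.

Write $Y=(y,u)$ along $\gamma'$, let dots denote derivatives in $v$, and put $\zeta=|\dot y(0)|+|\dot u(0)|$. This number is small, and $|Y(0)|\le C\rho$. Since $Y=0$ solves the geodesic equation, $|\ddot Y|\le C(|Y|+|\dot Y|)$. Hence
\[
|Y(v)|\le C(\rho+\zeta|v|),\qquad |\dot Y(v)-\dot Y(0)|\le CL(\rho+\zeta).
\]
As $\gamma'$ is null, \eqref{gauss} gives
\begin{equation}\label{nullc}
\big|2\dot u-|\dot y|^2\big|\le C(\rho^2+L^2\zeta^2).
\end{equation}

We claim that $\zeta\le C\rho/L$. We may assume that $\zeta\ge K\rho$ for a large constant $K$. Then \eqref{nullc} gives $|\dot u|\le C\zeta^2$, so $|\dot y|\ge\zeta/4$. A second use of \eqref{nullc} gives $\dot u\ge\zeta^2/64$. By \eqref{parab}, for $0<v\le L/4$,
\[
\frac{\zeta^2v}{64}\le u(v)-u(0)\le\frac CL\,(\rho^2+\zeta^2v^2).
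\]
Taking $v$ to be a small multiple of $L$ proves the claim.

It follows that $|y|\le C\rho$ and, by \eqref{nullc}, that $|\dot u|\le C\rho^2/L^2$. Since $|u(0)|\le C\rho^2/L$ by \eqref{parab}, the lemma is proved.
\qed

\medskip\noindent
{\sc Proof of Theorem~\ref{horizon}.}
Fix a family $\Gamma$ and put $S=\{\gamma(t_0):\gamma\in\Gamma\}$, a subset of the spacelike slice $\{t=t_0\}$. By \eqref{parab}, a chord of $S$ from $\gamma(t_0)$ to $x'$ makes an angle $O(d(\gamma(t_0),x')/L)$ with the $(n-2)$-plane of the slice that is $g$-orthogonal to $\dot\gamma(t_0)$. These angles are small and these planes are close to one another. So the projection onto one of them is bi-Lipschitz on $S$. Hence $S$ is covered by $O(\rho^{2-n})$ balls of radius $\rho$ with centres in $S$.

At each centre, use the frame $(v,y,u)\mapsto(Lv,\rho y,\rho^2u/L)$, which has scale $\rho$ and norm $O(L)$. By Lemma~\ref{tube}, the geodesics of $\Gamma$ through the ball lie, after rescaling, in a fixed bounded box. Since $L$ is small, Lemma~\ref{blow}(iii) places them in a diamond of diameter at most $\delta$ and height at most $C\rho$. Thus the union of $\Gamma$ has $\V^s_\delta$-measure $O(\rho^{s-n+2})$, which tends to zero with $\rho$ when $s>n-2$. By countable subadditivity $\V^s_\delta(H)=0$, and $\delta$ was arbitrary.

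For the last assertion, let $s>0$. By Lemma~\ref{flat}, a small diamond of diameter at most $\delta$ and height $\tau>0$ near a given compact set is covered by $C\delta/\tau$ balls of radius $\tau$, and $\tau\le C\delta$. Diamonds of height zero are $\cH^{s+1}$-null. Hence every relatively compact set $A$ satisfies
\[
\cH^{s+1}_{C\delta}(A)\le C\delta\,\V^s_\delta(A).
\]
So $\V^s(A)<\infty$ implies $\cH^{s+1}(A)=0$. A topological hypersurface has positive $\cH^{n-1}$-measure. Therefore $\V^{n-2}(H)=\infty$, and $\dim^\tau H=n-2$.
\qed

\end{document}
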